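\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtcolorbox{probbox}{arc=6pt,colback=white,colframe=black!50,boxsep=1pt}
\newcommand{\prob}[4]{\begin{probbox}\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{#3:} #4\end{probbox}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Claim}[Th]{Claim}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\DeclareMathOperator\OPT{OPT}
\DeclareMathOperator\tw{tw}
\DeclareMathOperator\wind{wind}
\DeclareMathOperator\port{port}

\title{Packing stable matchings in roommates problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When agents are paired repeatedly, one may want every round to be stable and no pair to be formed twice. This leads to the problem of finding pairwise edge-disjoint stable matchings. It is solvable in linear time for stable marriage instances, but was recently shown to be NP-hard for stable roommates instances.

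We first consider graphs of small treewidth. Antony and Borse gave an algorithm with running time $n^{O(w^2)}$ for $n$ agents and treewidth $w$, and asked whether the problem is fixed-parameter tractable in $w$. We show that it is W[$t$]-hard for every $t$, already for two matchings. Assuming the Exponential Time Hypothesis, we also show that the quadratic exponent is best possible.

We then turn to approximation, where the known hardness factor is $3$. We prove that no constant factor is achievable unless $\mathrm{P}=\mathrm{NP}$, and that a factor of $2^{(\log n)^{1-\varepsilon}}$ is not achievable unless NP has quasi-polynomial algorithms. The proof associates winding numbers with any two disjoint stable matchings.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Stable matchings go back to the work of Gale and Shapley~\cite{gs}, who considered both the bipartite marriage problem and the non-bipartite roommates problem. A roommates instance need not have a stable matching, but Irving's algorithm~\cite{irving} finds one efficiently whenever it exists. We refer to~\cite{gi} for the structure theory of both models.

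This paper is about finding several stable matchings that have no edge in common. Such a family is a schedule in which each round is stable and nobody meets the same partner twice. It also provides alternatives, since an edge that becomes unavailable affects at most one member of the family.

\paragraph{Previous work.}

Ganesh et al.~\cite{ganesh} showed that a largest family of disjoint stable matchings can be found in linear time in the marriage problem, and asked about the roommates problem. In the 2026 revision of their paper, they proved that the existence of three disjoint stable matchings is NP-complete to decide. Independently, Antony and Borse~\cite{ab} proved NP-completeness for every fixed number $c\geq 2$ of matchings, and ruled out approximation factors below $3$.

On the positive side, Antony and Borse observed that the optimum is at most the treewidth of the graph and at most the maximum length $\Delta$ of a preference list. Given a tree decomposition of width $w$, their dynamic program decides whether $c$ disjoint stable matchings exist in time $(\Delta+1)^{c(w+1)}(w+c)^{O(1)}n$. Hence the problem is fixed-parameter tractable in $w+\Delta$, and is solvable in time $n^{O(w^2)}$. They left open whether it is fixed-parameter tractable in the treewidth alone. For some other stable matching problems, such as the sex-equal and balanced marriage problems, hardness with respect to treewidth was established by Gupta, Saurabh and Zehavi~\cite{gsz}.

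\paragraph{Our results.}

We answer the question of Antony and Borse in the negative, under the standard assumptions. For every fixed $c\geq2$, the problem is W[$t$]-hard for all $t$ when parameterized by treewidth. It is W[1]-hard even for a much larger parameter: for $c=2$, this is the number of agents whose deletion leaves components of size at most ten. Under the Exponential Time Hypothesis (ETH), we also determine the order of the optimal exponent. It is linear in $w$ for fixed $c$, and quadratic in $w$ when $c$ is part of the input.

Our second result is that, for every constant $L$, it is NP-hard to distinguish instances with $L$ disjoint stable matchings from solvable instances in which any two stable matchings intersect. A quasi-polynomial version of the reduction gives a gap of $2^{(\log n)^{1-\varepsilon}}$. This does not determine the approximability exactly, as the ratio guaranteed in~\cite{ab} may be linear in $n$.

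Both reductions use cyclic marriage instances joined by edges that can block but are never matched, as in~\cite{ab}. For treewidth, the main new ingredient is a gadget in which two agents have arbitrarily many stable partners, all other agents lie in small components, and there is still room for $c$ disjoint matchings. For approximation, we view two disjoint stable matchings as a map into the punctured plane. Decoding a solution from winding numbers is an idea of Krokhin and Opr\v{s}al~\cite{ko}, who used it for promise graph colouring. We bound the number of nonzero winding numbers with a Hadamard matrix, as Arora et al.~\cite{abss} did for coefficients of lattice vectors.
\medskip

Section~\ref{sec:prelim} collects the definitions and three lemmas on stable matchings. Treewidth is the subject of Section~\ref{sec:tw}, and approximation is discussed in Section~\ref{sec:approx}.

\section{Preliminaries}
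\label{sec:prelim}

\paragraph{Basic notations.}

For integers $\alpha\leq\beta$, we write $[\alpha,\beta]\coloneqq\{\alpha,\dots,\beta\}$ and $[\beta]\coloneqq[1,\beta]$. Logarithms have base $2$. The treewidth of a graph $G$ is denoted by $\tw(G)$; see~\cite{cygan} for this notion and for parameterized complexity in general.

\paragraph{Constraint satisfaction.}

Our reductions start from the following two problems.

\prob{binary-csp}{A set $X$ of variables, an integer $N\geq2$ in unary, and a list of forbidden tuples $(x,s,y,t)$ with $x,y\in X$ and $s,t\in[N]$, where $x=y$ is allowed.}{Question}{Is there a map $f\colon X\to[N]$ such that no forbidden tuple has both $f(x)=s$ and $f(y)=t$?}

The \emph{primal graph} joins two distinct variables if they occur together in a forbidden tuple. Finding a clique of size $\kappa$ in a graph with $N$ vertices is a special case with $\kappa$ variables: forbid any two variables to take equal or non-adjacent values. The clique problem is W[1]-hard in $\kappa$, and under ETH it has no algorithm with running time $g(\kappa)N^{o(\kappa)}$ for any computable $g$~\cite{chkx,cygan}. List colouring is also a special case, with the input graph as the primal graph. It is W[$t$]-hard for every $t$ when parameterized by pathwidth~\cite{bgns}, and hence also when parameterized by treewidth.

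\prob{label-cover}{A bipartite graph $(U,W;F)$, an alphabet $\Sigma$, and a map $\pi_e\colon\Sigma\to\Sigma$ for each $e\in F$.}{Goal}{Find a labeling $\ell\colon U\cup W\to\Sigma$ that satisfies as many edges as possible, where $e=uv$ with $u\in U$, $v\in W$ is satisfied if $\pi_e(\ell(u))=\ell(v)$.}

The \emph{value} of an instance is the largest fraction of edges satisfied by a labeling. The PCP theorem~\cite{almss,as} and the parallel repetition theorem~\cite{raz} give the following.

\begin{Th}\label{thm:lc}
There is a constant $\gamma>0$ such that, for every positive integer $r$, a \textsc{3sat} formula of size $N$ can be transformed in time $N^{O(r)}$ into a \textsc{label-cover} instance with $|\Sigma|\leq2^{O(r)}$. Its value is $1$ if the formula is satisfiable, and at most $2^{-\gamma r}$ otherwise.
\end{Th}

\paragraph{Stable matchings.}

A \emph{roommates instance} $I$ consists of a simple graph with at least one edge, whose vertices are called \emph{agents}, and a strict preference order of each agent over its neighbors. Being unmatched is worse than having any partner. The number of agents is $n$, and $\tw(I)$ is the treewidth of the graph.

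Given a matching $M$, an agent $u$ \emph{rejects} an edge $uv\notin M$ if it prefers its partner in $M$ to $v$. The edge \emph{blocks} $M$ if neither endpoint rejects it, and $M$ is \emph{stable} if no edge blocks it. We write $\OPT(I)$ for the maximum number of pairwise edge-disjoint stable matchings.

\prob{disjoint-sr}{A roommates instance $I$ and an integer $c\geq2$.}{Question}{Is $\OPT(I)\geq c$?}

When $c$ is fixed, the problem is called $c$-\textsc{disjoint-sr}. The next lemma is well known, see~\cite{gi}; we include its short proof.

\begin{Lem}\label{lem:opp}
Any two stable matchings $M,M'$ cover the same agents. If $uv\in M\setminus M'$, then exactly one of $u$ and $v$ prefers $M$ to $M'$.
\end{Lem}
\begin{proof}
Let $Y$ be the set of agents preferring $M$, and $Y'$ the set of agents preferring $M'$. An agent in $Y$ is covered by $M$, and its partner lies in $Y'$, as otherwise their edge blocks $M'$. Thus $M$ defines an injection $Y\to Y'$. Similarly, $M'$ defines an injection $Y'\to Y$. Both maps are therefore bijections. The agents outside $Y\cup Y'$ have the same partner, or no partner, in both matchings, and the lemma follows.
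\end{proof}

We will build instances by adding new edges, called \emph{links}, to a disjoint union of gadgets. A link is inserted into the lists of its endpoints without changing the order of the old neighbors.

\begin{Lem}\label{lem:links}
Let $I$ arise from $I_0$ by adding links. Suppose that for every link there is a stable matching of $I$ in which both endpoints reject it. Then the stable matchings of $I$ are exactly those stable matchings of $I_0$ that no link blocks.
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:opp}, no stable matching of $I$ contains a link. A matching without links is stable in $I$ if and only if it is blocked neither by an edge of $I_0$ nor by a link.
\end{proof}

The \emph{cyclic block} $B_K$ is the complete bipartite instance with men $a_0,\dots,a_{K-1}$ and women $b_0,\dots,b_{K-1}$, with the following preferences. The \emph{shift} of $a_ib_j$ is the number in $[0,K-1]$ congruent to $j-i$ modulo $K$. Men prefer smaller shifts and women prefer larger shifts. The edges of shift $s$ form a perfect matching, which we call \emph{state $s$}. Distinct states are disjoint. The following fact also appears in~\cite{ab}.

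\begin{Lem}\label{lem:block}
The stable matchings of $B_K$ are exactly its $K$ states.
\end{Lem}
\begin{proof}
In state $s$, an edge of larger shift is rejected by its man, and an edge of smaller shift is rejected by its woman. So every state is stable, and every stable matching $M$ is perfect by Lemma~\ref{lem:opp}.

Let $s$ be the largest shift in $M$. We may assume that $s\geq1$. If $a_ib_j\in M$ has shift $s$, then $a_i$ prefers $b_{j-1}$ to $b_j$, with indices taken modulo $K$. Hence $b_{j-1}$ rejects $a_ib_{j-1}$, which has shift $s-1$, so her edge in $M$ has shift $s$ as well. Repeating this shows that $M$ is state $s$.
\end{proof}

\section{Bounded treewidth}
\label{sec:tw}

All results of this section come from one reduction. It stores up to $\lfloor c/2\rfloor$ variables of a \textsc{binary-csp} instance in the partners that two agents receive in the $c$ matchings.

\begin{Th}\label{thm:csp}
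Let $c\geq2$, and consider an instance of \textsc{binary-csp} whose variables are partitioned into $k$ groups of size at most $\lfloor c/2\rfloor$. Let $Q$ be the graph on the groups in which two groups are adjacent if the primal graph has an edge between them. In time polynomial in $c$ and the size of the instance, one can construct a roommates instance $I$ such that
\begin{enumerate}\itemsep0em
\item[(i)] $\OPT(I)\geq c$ if and only if the \textsc{binary-csp} instance has a solution,
\item[(ii)] after deleting $2k$ suitable agents, every component has at most $4c+2$ agents,
\item[(iii)] $\tw(I)\leq\max\{2\tw(Q)+1,\,4c+3\}$.
\end{enumerate}
\end{Th}
\begin{proof}
Set $D\coloneqq2N\lfloor c/2\rfloor+c$. We use two kinds of gadgets, selectors and tests.

A \emph{selector} consists of copies $B^1,\dots,B^D$ of $B_{2c+1}$ and two further agents, a man $p$ and a woman $q$, called its \emph{hubs}. The agents of $B^z$ are marked by the superscript $z$. For each $z\in[D]$, we delete the edge $a_0^zb_c^z$, which has shift $c$, and add the edges $pb_c^z$ and $qa_0^z$. In the list of $b_c^z$, agent $p$ takes the place of $a_0^z$. In the list of $a_0^z$, agent $q$ takes the place of $b_c^z$. The lists of the hubs are
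\[
p\colon\ b_c^1>b_c^2>\dots>b_c^D,\qquad\qquad q\colon\ a_0^D>a_0^{D-1}>\dots>a_0^1 .
\]
For $z\in[D]$ and $r\in[0,c-1]$, let $M(z,r)$ be the following perfect matching of the selector:
\begin{itemize}\itemsep0em
\item each block $B^y$ with $y<z$ is in state $c+1+r$,
\item each block $B^y$ with $y>z$ is in state $r$,
\item the block $B^z$ is in state $c$, with the deleted edge replaced by $pb_c^z$ and $qa_0^z$.
\end{itemize}

\begin{Claim}\label{cl:sel}
Each $M(z,r)$ is a stable matching of the selector. If $z\neq z'$ and $r\neq r'$, then $M(z,r)$ and $M(z',r')$ are disjoint. Every stable matching of the selector contains both $pb_c^z$ and $qa_0^z$ for some $z$.
\end{Claim}
\begin{proof}
Within each block, all agents have partners of the same rank as in one state of $B_{2c+1}$. Hence no edge inside a block is blocking. For $y<z$, the edge $pb_c^y$ is rejected by $b_c^y$, since her shift exceeds $c$, and $qa_0^y$ is rejected by $q$. For $y>z$, the edge $pb_c^y$ is rejected by $p$, and $qa_0^y$ is rejected by $a_0^y$, since his shift is less than $c$. This proves stability.

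If $z\neq z'$ and $r\neq r'$, then the two matchings use different states in every block and give different partners to the hubs. So they are disjoint.

By Lemma~\ref{lem:opp}, every stable matching is perfect. If it contains $pb_c^z$, then one man of $B^z$ must be matched outside $B^z$. The only edge available for this is $qa_0^z$.
\end{proof}

We call this $z$ the \emph{value} of the selector in the stable matching. We take one selector for each group of variables. A \emph{range} is a selector together with a nonempty interval $[\alpha,\beta]\subseteq[D]$.

A \emph{test} is specified by two ranges $R$ and $R'$, which may coincide. It consists of a new copy of $B_{c+1}$, in which $R$ is attached to $a_0$ and $R'$ is attached to $b_0$; this is the two-port gadget of~\cite{ab}, joined here to hubs. To attach a range with hubs $p,q$ and interval $[\alpha,\beta]$ to an agent $v$, we add the links $vp$ and $vq$ as follows:
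\begin{itemize}\itemsep0em
\item $v$ ranks $p$ and $q$ just before its last partner in $B_{c+1}$,
\item $p$ ranks $v$ just after $b_c^\beta$,
\item $q$ ranks $v$ just after $a_0^\alpha$.
\end{itemize}
Links inserted at the same place of a list are ordered arbitrarily.

Suppose that every gadget carries one of its stable matchings. Then $p$ rejects $vp$ exactly when the value of the selector is at most $\beta$, and $q$ rejects $vq$ exactly when it is at least $\alpha$. In a test, $a_0$ rejects its links unless the state is $c$, and $b_0$ rejects its links unless the state is $0$. Thus no link of the test blocks if and only if
\begin{equation}\label{eq:test}
\begin{gathered}
\text{in state $c$, the selector of $R$ has its value in the interval of $R$, and}\\
\text{in state $0$, the selector of $R'$ has its value in the interval of $R'$.}
\end{gathered}
\end{equation}

Lemma~\ref{lem:links} applies to any collection of tests. Indeed, given a link, put all tests into state $1$, which differs from $0$ and $c$. Give the selector of the link a value in the corresponding interval, and give the other selectors arbitrary values. The resulting matching is stable, and both endpoints reject the link. Therefore the stable matchings of the whole instance are the unions of stable matchings of the gadgets that satisfy~\eqref{eq:test} for every test.

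A \emph{selection} assigns to each selector a $c$-element subset of $[D]$. It \emph{hits} a range if the set assigned to the selector of the range meets its interval.

\begin{Claim}\label{cl:hit}
There are $c$ disjoint stable matchings if and only if some selection hits at least one of the two ranges of every test.
\end{Claim}
\begin{proof}
In $c$ disjoint stable matchings, each selector has $c$ different values, and these form a selection. By Lemma~\ref{lem:block}, each test takes $c$ of its $c+1$ states, so it takes state $0$ or state $c$. By~\eqref{eq:test}, one of its ranges is hit.

Conversely, take such a selection. We define matchings $M_0,\dots,M_{c-1}$. If the set of a selector is $\{z_0,\dots,z_{c-1}\}$, then $M_r$ uses $M(z_r,r)$ on this selector. For each test, choose a range that is hit, and an index $r$ such that the value of its selector in $M_r$ lies in its interval. In $M_r$, put the test into state $c$ if the chosen range is $R$, and into state $0$ if it is $R'$. In the other $c-1$ matchings, use the states $1,\dots,c-1$ once each. All these matchings satisfy~\eqref{eq:test}, and they are disjoint by Claim~\ref{cl:sel}.
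\end{proof}

It remains to choose the tests. Consider a group with $d$ variables. In its selector, reserve a \emph{window} of $2N$ consecutive values for each variable, so that the windows are disjoint. Reserve also $c-2d$ \emph{spare} values outside the windows. For a variable $x$, we write $x[\alpha,\beta]$ for the range consisting of the positions $\alpha,\dots,\beta$ of its window. The instance $I$ has the following tests.
\begin{enumerate}\itemsep0em
\item[(T1)] A test $(R,R)$ whenever $R$ is $x[1,N]$ or $x[N+1,2N]$ for a variable $x$, or $R$ consists of one spare value.
\item[(T2)] A test $\bigl(x[1,t],\,x[N+t+1,2N]\bigr)$ for each variable $x$ and each $t\in[N-1]$.
\item[(T3)] A test $\bigl(x[s+1,s+N-1],\,y[t+1,t+N-1]\bigr)$ for each forbidden tuple $(x,s,y,t)$.
\end{enumerate}

Suppose that $f$ is a solution. Select all spare values, and the positions $f(x)$ and $f(x)+N$ in the window of each variable $x$. This hits a range of every test of type (T1) or (T2). For a forbidden tuple $(x,s,y,t)$, we may assume by symmetry that $f(x)\neq s$. The range $x[s+1,s+N-1]$ contains position $f(x)$ if $f(x)>s$, and position $f(x)+N$ if $f(x)<s$. Hence $\OPT(I)\geq c$ by Claim~\ref{cl:hit}.

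Now suppose that $\OPT(I)\geq c$, and take a selection as in Claim~\ref{cl:hit}. The tests (T1) specify $c$ disjoint intervals in each selector, so each of them contains exactly one selected value. Thus the window of $x$ contains exactly two selected positions, $f(x)$ and $f'(x)+N$, with $f(x),f'(x)\in[N]$. We have $f'(x)\geq f(x)$: this is trivial if $f(x)=1$, and otherwise it follows from (T2) with $t=f(x)-1$. Consequently, the range $x[f(x)+1,f(x)+N-1]$ is not hit. By (T3), no forbidden tuple has both $f(x)=s$ and $f(y)=t$. This proves~(i).

Deleting the $2k$ hubs leaves the blocks of the selectors, with $4c+2$ agents each, and the blocks of the tests, with $2c+2$ agents each. This proves~(ii).

For~(iii), take an optimal tree decomposition of $Q$ and replace each group by its two hubs. A block of a selector has two neighboring hubs, which belong to one group. A block of a test has at most four, which belong to one group or to two adjacent groups. In both cases they lie in a common bag. Attach to that bag a leaf containing the block and its neighboring hubs. The new bags have size at most $\max\{4c+4,2c+6\}=4c+4$, as required.
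\end{proof}

We can now answer the question of Antony and Borse.

\begin{Th}\label{thm:fixed}
For every fixed $c\geq2$, the problem $c$-\textsc{disjoint-sr} parameterized by the treewidth $w$ is W[$t$]-hard for all $t$. Under ETH, it has no algorithm with running time $g(w)n^{o(w)}$ for any computable $g$. Furthermore, it is W[1]-hard when parameterized by the number of agents whose deletion leaves components of size at most $4c+2$.
\end{Th}
\begin{proof}
Apply Theorem~\ref{thm:csp} with groups of size one, so that $Q$ is the primal graph. The first statement follows from~(iii) and the hardness of list colouring. Starting instead from the clique problem with parameter $\kappa$, we get treewidth $O(\kappa)$, and $2\kappa$ deleted agents in~(ii). This gives the other two statements.
\end{proof}

If $c$ is part of the input, then larger groups give a stronger bound.

\begin{Th}\label{thm:square}
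Under ETH, \textsc{disjoint-sr} has no algorithm with running time $g(w)n^{o(w^2)}$ for any computable $g$, where $w$ is the treewidth.
\end{Th}
\begin{proof}
Consider the clique problem with parameter $\kappa$ in a graph with $N\geq\kappa$ vertices. Let $d\coloneqq\lceil\sqrt\kappa\,\rceil$ and $c\coloneqq2d$, and partition the $\kappa$ variables into at most $d$ groups of size at most $d$. Theorem~\ref{thm:csp} gives an equivalent instance with $n=N^{O(1)}$ and $w\leq8d+3$. An algorithm as in the statement would therefore solve the clique problem in time $g'(\kappa)N^{o(\kappa)}$ for some computable $g'$.
\end{proof}

Thus the exponent of the dynamic program in~\cite{ab} has the optimal order, both for fixed and for unrestricted $c$.

\begin{Rem}
The components in Theorem~\ref{thm:fixed} cannot be reduced to single agents unless $\mathrm{FPT}=\mathrm{W}[1]$. If the graph has a vertex cover of size $\tau$, then by Lemma~\ref{lem:opp} all stable matchings cover the same set of at most $2\tau$ agents. Irving's algorithm finds this set, and one can then check all families of matchings on it.
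\end{Rem}

\section{Approximation}
\label{sec:approx}

The tests of Section~\ref{sec:tw} work because $c$ matchings use all but one of the states of a block. To create a large gap, we need blocks with many states that nevertheless restrict every \emph{pair} of disjoint stable matchings. We use only the fact that the two matchings cannot both put a block into its middle state.

\subsection{Sign constraints}

A \emph{sign system} has a finite set of variables. Each variable $x$ has two \emph{literals}, $x$ and $-x$. A \emph{constraint} is a pair $\{g,h\}$ of literals of distinct variables. An integer assignment $\xi$ to the variables is extended to the literals by $\xi(-x)\coloneqq-\xi(x)$. It is \emph{feasible} if $\xi(g)\xi(h)\geq0$ for every constraint $\{g,h\}$.

\begin{Lem}\label{lem:sign}
Given a sign system and an integer $L\geq2$, one can construct a roommates instance with $4L-2$ agents per variable, in time polynomial in $L$ and the size of the system, whose stable matchings correspond bijectively to the feasible assignments with values in $[1-L,L-1]$. Two stable matchings are disjoint if and only if their assignments differ on every variable.
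\end{Lem}
\begin{proof}
For each variable $x$, take a copy of $B_{2L-1}$, and let its state $s$ represent $\xi(x)=s-(L-1)$. Let $\port(x)$ be its agent $a_0$, and let $\port(-x)$ be its agent $b_0$. For each constraint $\{g,h\}$, add a link between $\port(g)$ and $\port(-h)$, and a link between $\port(-g)$ and $\port(h)$, unless they are already present. Each port ranks all its links, in any order, just after its partner in state $L-1$.

For any choice of states, $\port(g)$ rejects its links exactly when $\xi(g)\leq0$. Hence one of the two links of $\{g,h\}$ blocks exactly when $\xi(g)\xi(h)<0$. In particular, the zero assignment gives a stable matching in which every link is rejected by both endpoints. The statement now follows from Lemmas~\ref{lem:links} and~\ref{lem:block}.
\end{proof}

Many disjoint matchings can be obtained by placing the literals on a circle. A \emph{circular labeling} is a map $\varphi$ from the literals to $\mathbb{Z}_{2L}$ such that $\varphi(-g)=\varphi(g)+L$ for every literal $g$, and $\varphi(g)-\varphi(h)\in\{-1,0,1\}$ for every constraint $\{g,h\}$.

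\begin{Lem}\label{lem:circ}
If the sign system has a circular labeling, then the instance of Lemma~\ref{lem:sign} has $L$ disjoint stable matchings.
\end{Lem}
\begin{proof}
Define $\rho\colon\mathbb{Z}_{2L}\to[1-L,L-1]$ by $\rho(t)\coloneqq t$ and $\rho(t+L)\coloneqq-t$ for $t\in[0,L-1]$. For all $t\in\mathbb{Z}_{2L}$, we have $\rho(t+L)=-\rho(t)$ and $\rho(t)\rho(t+1)\geq0$. Therefore
\[
\xi_r(g)\coloneqq\rho(\varphi(g)+r)
\]
defines a feasible assignment for each $r\in[0,L-1]$. Since $|\rho(t)|$ is the residue of $t$ modulo $L$, any two of these assignments differ on every variable.
\end{proof}

\subsection{Winding numbers}

We now construct sign systems in which a perfect labeling of a \textsc{label-cover} instance gives a circular labeling, while any two disjoint stable matchings give a labeling of non-negligible value.

\begin{Th}\label{thm:gap}
Given a \textsc{label-cover} instance and an integer $L\geq3$, one can construct a roommates instance $I$, in time polynomial in $L$ and the size of the input, such that
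\begin{enumerate}\itemsep0em
\item[(i)] $\OPT(I)\geq L$ if the value is $1$,
\item[(ii)] $\OPT(I)=1$ if the value is less than $4/(9L^2)$.
\end{enumerate}
\end{Th}
\begin{proof}
We define a sign system, and let $I$ be the instance given by Lemma~\ref{lem:sign}. Start with a single variable $o$. A \emph{loop} is a sequence of literals $\lambda(0),\dots,\lambda(2L)$ with $\lambda(0)=\lambda(2L)=o$. We use three kinds of loops:
\begin{itemize}\itemsep0em
\item the \emph{constant loop} $\lambda_0$, all of whose terms are $o$,
\item the \emph{twisted loop} $\lambda_*$, in which $\lambda_*(1),\dots,\lambda_*(L-1)$ are new variables and $\lambda_*(t+L)=-\lambda_*(t)$ for $t\in[0,L]$,
\item \emph{free loops}, each with its own $2L-1$ new variables as inner terms.
\end{itemize}

To add a \emph{triangle} $(\lambda,\lambda',\lambda'')$ on three loops, consider the integer points $(s,t)$ with $0\leq t\leq s\leq2L$. Place $\lambda(s)$ at $(s,0)$, place $\lambda'(t)$ at $(2L,t)$, and place $\lambda''(t)$ at $(t,t)$. All three corners receive $o$. Put a new variable at every remaining point. Whenever two points differ by $(1,0)$, $(0,1)$ or $(1,1)$, add the constraint formed by their literals, unless the two literals are equal.

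The twisted loop will only be used in the role of $\lambda''$. Two opposite literals then lie either on the diagonal at distance $L$, or at the point $(L,L)$ and on one of the other two sides. As $L\geq3$, they never lie at adjacent points. So every constraint involves two distinct variables.

To add an \emph{equation} $\lambda=\lambda_1+\dots+\lambda_j$, where $j\geq0$, set $\mu_0\coloneqq\lambda_0$ and create free loops $\mu_1,\dots,\mu_j$. Then add the triangles $(\mu_{i-1},\lambda_i,\mu_i)$ for $i=1,\dots,j$, and the triangle $(\mu_j,\lambda_0,\lambda)$.

Identify $\Sigma$ with a subset of $\mathbb{F}_2^m$, where $2^m<2|\Sigma|$. Create a free loop $\lambda_{v,a}$ for each $v\in U\cup W$ and $a\in\Sigma$, and a free loop $\eta_{u,z}$ for each $u\in U$ and $z\in\mathbb{F}_2^m$. Add the equations
\begin{align}
\lambda_*&=\sum_{b\in\Sigma}\lambda_{v,b} &&\text{for $v\in W$,}\label{eq:total}\\
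\lambda_{v,b}&=\sum_{a\in\pi_e^{-1}(b)}\lambda_{u,a} &&\text{for $e=uv\in F$ and $b\in\Sigma$,}\label{eq:proj}\\
\eta_{u,z}&=\sum_{a\in\Sigma:\ \langle z,a\rangle=0}\lambda_{u,a} &&\text{for $u\in U$ and $z\in\mathbb{F}_2^m$.}\label{eq:had}
\end{align}
This completes the construction. Each triangle has $O(L^2)$ variables, so $I$ has $O\bigl((|U|+|W|+|F|)\,|\Sigma|^2L^3\bigr)$ agents. The zero assignment shows that $\OPT(I)\geq1$.

\begin{Claim}\label{cl:yes}
If some labeling $\ell$ satisfies every edge, then the sign system has a circular labeling.
\end{Claim}
\begin{proof}
We give each loop $\lambda$ a number $\delta(\lambda)\in\{0,1\}$. Let $\delta(\lambda_0)=0$ and $\delta(\lambda_*)=1$. Let $\delta(\lambda_{v,a})=1$ exactly when $a=\ell(v)$, and let $\delta(\eta_{u,z})=1$ exactly when $\langle z,\ell(u)\rangle=0$. These numbers satisfy~\eqref{eq:total}--\eqref{eq:had}, and each right-hand side has at most one nonzero term. Give each auxiliary loop $\mu_i$ the corresponding partial sum, which is $0$ or $1$. Then $\delta(\lambda)+\delta(\lambda')=\delta(\lambda'')$ holds for every triangle $(\lambda,\lambda',\lambda'')$.

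Set $\varphi(\lambda(t))\coloneqq\delta(\lambda)t$ modulo $2L$ for every loop. This gives $\varphi(o)=0$, and on the twisted loop it respects the rule $\varphi(-g)=\varphi(g)+L$. Label the point $(s,t)$ of a triangle $(\lambda,\lambda',\lambda'')$ by $\delta(\lambda)s+\delta(\lambda')t$ modulo $2L$. This agrees with $\varphi$ on all three sides. The labels of adjacent points differ by at most one, because $\delta(\lambda)+\delta(\lambda')\leq1$. Extending $\varphi$ to the remaining literals by $\varphi(-g)=\varphi(g)+L$ gives a circular labeling.
\end{proof}

Together with Lemma~\ref{lem:circ}, this proves~(i). For~(ii), we show that two disjoint stable matchings give a small integer solution of the equations.

\begin{Claim}\label{cl:wind}
If $\OPT(I)\geq2$, then one can assign an integer $\wind(\lambda)$ to each loop so that $|\wind(\lambda)|\leq L/2$, the number $\wind(\lambda_*)$ is odd, and \eqref{eq:total}--\eqref{eq:had} hold for these integers.
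\end{Claim}
\begin{proof}
Let $\xi$ and $\xi'$ be feasible assignments that differ on every variable. For each literal $g$, the point $P(g)\coloneqq(\xi(g),\xi'(g))$ is different from the origin, and $P(-g)=-P(g)$.

Call two literals \emph{close} if they are equal or form a constraint. Among pairwise close literals, neither $\xi$ nor $\xi'$ takes both a positive and a negative value. So their points lie in a common closed quadrant. For close literals $g,h$, let $\theta(g,h)\in[-\pi/2,\pi/2]$ be the signed angle from $P(g)$ to $P(h)$. Then $\theta(h,g)=-\theta(g,h)$. Moreover, for pairwise close literals $g,g',g''$, we have
\begin{equation}\label{eq:cocycle}
\theta(g,g')+\theta(g',g'')+\theta(g'',g)=0,
\end{equation}
since the arguments of the three points can be chosen from one interval of length $\pi/2$.

Every loop is a side of some triangle, so its consecutive terms are close. Define
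\[
\wind(\lambda)\coloneqq\frac1{2\pi}\sum_{t=0}^{2L-1}\theta\bigl(\lambda(t),\lambda(t+1)\bigr).
\]
This is an integer, as the loop is closed, and its absolute value is at most $L/2$. Clearly $\wind(\lambda_0)=0$. The first half of $\lambda_*$ leads from $P(o)$ to $-P(o)$, so its angles sum to an odd multiple of $\pi$. The second half is obtained from the first by a rotation through $\pi$, so it has the same sum. Hence $\wind(\lambda_*)$ is odd.

The segments between adjacent points divide a triangle $(\lambda,\lambda',\lambda'')$ into small triangles whose three literals are pairwise close. Sum~\eqref{eq:cocycle} over all of them, oriented counterclockwise. The inner segments cancel, leaving
\[
\wind(\lambda)+\wind(\lambda')-\wind(\lambda'')=0.
\]
Adding these identities over the triangles of an equation shows that the winding numbers satisfy that equation.
\end{proof}

Assume that $\OPT(I)\geq2$, and write $\omega_{v,a}\coloneqq\wind(\lambda_{v,a})$. For $u\in U$ and $z\in\mathbb{F}_2^m$, equation~\eqref{eq:had} gives
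\[
\Bigl|\sum_{a\in\Sigma}(-1)^{\langle z,a\rangle}\omega_{u,a}\Bigr|=\bigl|2\wind(\eta_{u,z})-\wind(\eta_{u,0})\bigr|\leq\frac{3L}{2}.
\]
Square this inequality and average over $z$. The mixed terms vanish, so $\sum_a\omega_{u,a}^2\leq9L^2/4$. As the numbers $\omega_{u,a}$ are integers, the set $S_u\coloneqq\{a\in\Sigma\mid\omega_{u,a}\neq0\}$ has at most $9L^2/4$ elements.

For each $v\in W$, choose a label $\ell(v)$ with $\omega_{v,\ell(v)}\neq0$. Such a label exists by~\eqref{eq:total}, since $\wind(\lambda_*)$ is odd. For every edge $e=uv$, equation~\eqref{eq:proj} shows that some $a\in S_u$ has $\pi_e(a)=\ell(v)$. Now choose $\ell(u)$ uniformly at random from $S_u$ for each non-isolated $u\in U$. Every edge is satisfied with probability at least $4/(9L^2)$, so the value of the instance is at least $4/(9L^2)$. This proves~(ii).
\end{proof}

\begin{Cor}\label{cor:approx}
For every fixed $L\geq3$, it is NP-hard to distinguish roommates instances with $\OPT(I)\geq L$ from those with $\OPT(I)=1$. Furthermore, for every $0<\varepsilon<1$, no polynomial-time algorithm approximates $\OPT(I)$ within a factor of $2^{(\log n)^{1-\varepsilon}}$, unless every problem in NP can be solved in deterministic quasi-polynomial time.
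\end{Cor}
\begin{proof}
Given a \textsc{3sat} formula of size $N$, apply Theorem~\ref{thm:lc} with $r\coloneqq\lceil(2\log L+2)/\gamma\rceil$. Then $2^{-\gamma r}\leq1/(4L^2)<4/(9L^2)$. Theorem~\ref{thm:gap} produces, in time $N^{O(\log L)}$, an instance with $\OPT(I)\geq L$ if the formula is satisfiable, and $\OPT(I)=1$ otherwise. For fixed $L$, this proves the first statement.

For the second, fix an integer $j$ with $(j+1)(1-\varepsilon)<j$, and let $L\coloneqq2^{\lceil(\log N)^j\rceil}$. The reduction takes quasi-polynomial time, and $\log n=O((\log N)^{j+1})$. Hence $2^{(\log n)^{1-\varepsilon}}<L$ for all large $N$, so an approximation within this factor distinguishes the two cases.
\end{proof}

\begin{Rem}
Corollary~\ref{cor:approx} also holds for complete preference lists. Add all missing edges as links at the ends of the lists. Every stable matching of the original instance is perfect, so in it both endpoints reject each new edge. By Lemma~\ref{lem:links}, the set of stable matchings does not change.
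\end{Rem}

\end{document}
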